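\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\title[Real orbits on spherical spaces: a proof by signs]
{Real orbits of split spherical homogeneous spaces: a proof by signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sgl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bopen}{\B_{\mathrm{open}}}
\newcommand{\Omax}{\OO_{\mathrm{max}}}
\newcommand{\vlW}{W^{\sharp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
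\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $X$ be a spherical homogeneous space of a split real reductive group $G$, and suppose that no two adjacent simple roots of the same length are both spherical roots of $X$.
Cupit-Foutou and Timashev proved that the very little Weyl group of $X$ acts on the open real Borel orbits, and that the orbits of this action parametrize the $G(\RR)$-orbits in $X(\RR)$.
We give a short proof which uses no classification.
The reflection operators are affine maps of a space of signs, and each braid relation becomes an identity between permutations of four points.
The proof also gives a necessary and sufficient condition for the action to exist.
\end{abstract}

\maketitle

\section*{Introduction}

Completing squares attaches a sequence of signs to a general real quadratic form.
By Sylvester's law of inertia, two such forms are equivalent exactly when their sequences differ by a permutation.

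Cupit-Foutou and Timashev \cite{CT} extended this law to a spherical homogeneous space $X$ of a split real reductive group $G$.
The sequences of signs become the open orbits of a real Borel subgroup $B(\RR)$ in $X(\RR)$, and the adjacent transpositions become certain involutions of the set of these orbits, called reflection operators.
Their main theorem \cite[\S4.2]{CT} states that these operators define an action of the very little Weyl group of $X$, provided that no two adjacent simple roots of the same length are both spherical roots.
The orbits of this action then correspond to the $G(\RR)$-orbits in $X(\RR)$.

The proof in \cite{CT} passes to several coverings, some of them not algebraic, reduces to groups of rank two, and goes through Wasserman's tables of wonderful varieties \cite{Wa}.
The symmetric spaces in the tables are handled by a second theorem, which rests on Knop's theory of the polarized cotangent bundle.
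We know of no other proof.
Related Weyl group actions have been constructed by Knop and Zhgoon \cite{KZ}, on algebraic orbits containing rational points, and by Kuit and Sayag \cite{KS}, on real orbits of maximal rank up to an equivalence relation and, in some cases, on these orbits themselves.

Here we compute the reflection operators directly.
An open real Borel orbit is determined by the signs of the $B$-eigenfunctions.
Each operator is governed by a pair of points on a projective line.
It adds a fixed vector to the signs if the two points are real, and does nothing otherwise.
The discriminant of the pair is itself a $B$-eigenfunction, so the operator is an affine map over $\FF_2$.
The braid relations then follow from the parities of the Cartan integers.

Following signs across divisors by means of transvections over $\FF_2$ is the method used for real double Bruhat cells by Shapiro, Shapiro, Vainshtein and Zelevinsky \cite{SSVZ,Ze}.
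Similar moves compute real Galois cohomology in the work of Borovoi and Evenor \cite{BE}.
The relations between colors and coroots that we use are due to Luna \cite{Lu}, and we derive them by restriction to a projective line, as Knop does in \cite[\S2]{Kn14}.
Over $p$-adic fields, rational Borel orbits and their behavior under simple reflections were studied by Sakellaridis \cite{Sa}.

In Section~\ref{sec:signs} we label the open real Borel orbits by sign vectors.
In Section~\ref{sec:refl} we find the formula for the reflection operators (Proposition~\ref{prop:affine}).
In Section~\ref{sec:braid} we deduce the main theorem of \cite{CT} in a sharpened form (Theorem~\ref{thm:main}), together with the parametrization of the $G(\RR)$-orbits (Corollary~\ref{cor:orbits}).
These sections use no result of \cite{CT}.

Section~\ref{sec:all} is a complement, not needed for the main theorem.
It obtains the action of the whole Weyl group found in \cite[\S6.5]{CT} without the cotangent bundle, and for orbits of any rank.
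Section~\ref{sec:example} returns to quadratic forms.

\section{Notation and background}\label{sec:notation}

We identify a variety with its set of complex points, and write $Y(\RR)$ for the real locus of a variety $Y$ defined over $\RR$.
If $Y$ is smooth and irreducible, then every nonempty Zariski open subset meets $Y(\RR)$ in a set which is dense for the classical topology.

Let $G$ be a connected reductive group, defined and split over $\RR$.
Fix a split maximal torus $T$ and a Borel subgroup $B=TU$ with unipotent radical $U$.
Let $W$ be the Weyl group and $S$ the set of simple roots.
To $\alpha\in S$ correspond a reflection $s_\alpha\in W$, a minimal parabolic subgroup $P_\alpha\supsetneq B$, and a homomorphism $SL_2\to G$ defined over $\RR$, with image $G_\alpha$.
We write $u_\alpha(z)$, $u_{-\alpha}(z)$, $\alpha^\vee(z)$, $g_\alpha(z)$ for the images of
$$
\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
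\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&z\end{pmatrix}.
$$
Then
\begin{equation}\label{eq:sl2}
g_\alpha(z)=u_\alpha(-z^{-1})\,\alpha^\vee(z^{-1})\,u_{-\alpha}(z^{-1})\qquad(z\ne0).
\end{equation}
We identify $B\backslash P_\alpha$ with $\PP^1$ by $Bg_\alpha(z)\mapsto z$ and $B\mapsto\infty$.
This also identifies $B(\RR)\backslash P_\alpha(\RR)$ with the circle $\PP^1(\RR)$.
Right multiplication by $b\in B$ is an affine map
\begin{equation}\label{eq:aff}
z\longmapsto\alpha(b)^{-1}z+\text{const}.
\end{equation}

Let $X$ be a homogeneous $G$-variety defined over $\RR$, with $X(\RR)\neq\varnothing$.
We assume that $X$ is spherical, that is, it has an open $B$-orbit $\Omax$, and we fix $x_0\in\Omax(\RR)$.

For $x\in\Omax$, the $B$-orbits in $P_\alpha x$ correspond to the orbits of the stabilizer $(P_\alpha)_x$ on $\PP^1$, the point $Bp$ giving the orbit $Bpx$.
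One of these orbits is open.
Its complement in $\PP^1$ has at most two points, since an infinite subgroup of $PGL_2$ preserves no larger finite set.
The root $\alpha$ is said to be of \emph{type}
\begin{itemize}
\item[(P)] if the complement is empty;
\item[(U)] if it is one point;
\item[(T)] if it consists of two fixed points;
\item[(N)] if it is one orbit with two points.
\end{itemize}
The type does not depend on $x\in\Omax$.
We denote by $S^\sharp$ the set of simple roots of type (T) or~(N).

\section{Signs and open real Borel orbits}\label{sec:signs}

The weight lattice $\Xi$ of $X$ consists of the characters of $B$ which are trivial on the stabilizer $B_{x_0}$.
For $\chi\in\Xi$, the formula $f_\chi(bx_0)=\chi(b)^{-1}$ defines an invertible regular function on $\Omax$.
It is defined over $\RR$, because $\chi$ and $x_0$ are.

Put $V=\Hom(\Xi,\FF_2)$.
The \emph{sign vector} $\sgn(x)\in V$ of a point $x\in\Omax(\RR)$ takes the value $0$ on $\chi$ if $f_\chi(x)>0$, and the value $1$ if $f_\chi(x)<0$.
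The cocharacters of $T$, restricted to $\Xi$ and reduced modulo $2$, form a subspace $V_0\subseteq V$.
Let $\Bopen$ be the set of $B(\RR)$-orbits in $\Omax(\RR)$; these are the open $B(\RR)$-orbits in $X(\RR)$.
The next lemma is a form of the parametrization in \cite[\S2]{CT}.

\begin{lemma}\label{lem:signs}
The map $\sgn\colon\Omax(\RR)\to V$ is onto and induces a bijection $\Bopen\to V/V_0$.
\end{lemma}

\begin{proof}
The functions $f_\chi$ map $\Omax$ onto the torus $A=\Hom(\Xi,\CC^\times)$.
The fibers are the $U$-orbits, since $UB_{x_0}$ is the common kernel of the characters in $\Xi$.
A homogeneous $U$-variety defined over $\RR$ has real points \cite[15.11]{Bo}.
They form a single $U(\RR)$-orbit, because unipotent groups have trivial Galois cohomology \cite[III.2.1]{Se}.
Hence $\Bopen$ is the quotient of $A(\RR)$ by the image of $T(\RR)$.
Finally, $T(\RR)$ is generated by its identity component, which maps onto $\Hom(\Xi,\RR_{>0})$, and by the elements $\lambda(-1)$, where $\lambda$ is a cocharacter.
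\end{proof}

We write $\OO_v$ for the orbit containing the points with sign vector $v$.

\section{Reflection operators on sign vectors}\label{sec:refl}

\subsection{Complex case}

Let $\alpha\in S^\sharp$.
Then $P_\alpha\Omax=\Omax\cup D_\alpha^+\cup D_\alpha^-$, where $D_\alpha^\pm$ are $B$-orbits of codimension one, distinct in type (T) and equal in type (N).
Let $\rho_\alpha^\pm(\chi)$ be the order of $f_\chi$ along $D_\alpha^\pm$, so that $\rho^\pm_\alpha\in\Hom(\Xi,\ZZ)$.

For $x\in\Omax$, the curve $g_\alpha(z)x$ leaves $\Omax$ at exactly two values $z=a^+,a^-\in\CC$.
We label them so that $g_\alpha(a^\pm)x\in D_\alpha^\pm$; in type (N) the labeling is arbitrary.
The \emph{discriminant}
$$
\delta_\alpha(x)=(a^+-a^-)^2\in\CC^\times
$$
is well defined in both types.

\begin{lemma}\label{lem:line}
For $x\in\Omax$ and $\chi\in\Xi$ we have
\begin{gather}
f_\chi\bigl(g_\alpha(z)x\bigr)=f_\chi(x)\,(z-a^+)^{\rho_\alpha^+(\chi)}(z-a^-)^{\rho_\alpha^-(\chi)},\label{eq:line}\\
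\rho_\alpha^+(\chi)+\rho_\alpha^-(\chi)=\langle\chi,\alpha^\vee\rangle.\label{eq:sum}
\end{gather}
Moreover, $2\alpha\in\Xi$ and $\delta_\alpha=\delta_\alpha(x_0)/f_{2\alpha}$.
If $\alpha$ is of type \textup{(T)}, then $\alpha\in\Xi$.
\end{lemma}

\begin{proof}
The map $B\times\CC\to X$, $(b,z)\mapsto bg_\alpha(z)x$, is smooth, being the restriction of the orbit map $P_\alpha\to P_\alpha x$ to the open Bruhat cell.
So pulling back by it preserves orders along divisors.
Hence $F(z)=f_\chi(g_\alpha(z)x)$ has order $\rho_\alpha^\pm(\chi)$ at $a^\pm$, and it has no other zero or pole in $\CC$.
By \eqref{eq:sl2},
$$
z^{-\langle\chi,\alpha^\vee\rangle}F(z)=f_\chi\bigl(u_{-\alpha}(z^{-1})x\bigr)\longrightarrow f_\chi(x)\qquad\text{as }z\to\infty.
$$
This proves \eqref{eq:line} and \eqref{eq:sum}.

By \eqref{eq:aff}, replacing $x$ with $bx$ multiplies $\delta_\alpha(x)$ by $\alpha(b)^2$, and in type (T) it multiplies $a^+-a^-$ by $\alpha(b)$.
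Take $x=x_0$.
For $b\in B_{x_0}$ we get $\alpha(b)^2=1$, and $\alpha(b)=1$ in type (T).
For arbitrary $b$ we get the formula for $\delta_\alpha$.
\end{proof}

\subsection{Real case}

Let $\alpha\in S$ and $x\in\OO\in\Bopen$.
The points $B(\RR)p$ of the circle $\PP^1(\RR)$ with $px\in\Omax$ form a set with at most two connected components.
On each component the orbit $B(\RR)px$ is constant, because the orbits in $\Bopen$ are open.
Thus $P_\alpha(\RR)\OO$ contains at most two open orbits, and only one if $\alpha\notin S^\sharp$.

For $\alpha\in S^\sharp$, the \emph{reflection operator} $r_\alpha$ of \cite[\S3.3]{CT} is the following involution of $\Bopen$.
It sends $\OO$ to the other open orbit in $P_\alpha(\RR)\OO$ if there is one, and fixes $\OO$ otherwise.

As $x$ is real, the pair $\{a^+,a^-\}$ is stable under conjugation.
So $\delta_\alpha(x)>0$ if both points are real, and $\delta_\alpha(x)<0$ if neither is.
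Define $e_\alpha\in\FF_2$ to be $1$ if $\delta_\alpha(x_0)>0$ and $0$ otherwise.
Let $\rho_\alpha\in V$ be the reduction of $\rho_\alpha^+$ modulo $2$, and put
$$
\ell_\alpha(v)=v(2\alpha)+e_\alpha,\qquad
\tau_\alpha(v)=v+\ell_\alpha(v)\,\rho_\alpha\qquad(v\in V).
$$

\begin{proposition}\label{prop:affine}
For all $\alpha\in S^\sharp$ and $v\in V$ we have $r_\alpha(\OO_v)=\OO_{\tau_\alpha(v)}$.
\end{proposition}

\begin{proof}
Choose $x$ with $\sgn(x)=v$.
By Lemma~\ref{lem:line}, $\delta_\alpha(x)>0$ if and only if $\ell_\alpha(v)=1$.
If $\ell_\alpha(v)=0$, then no point is removed from the circle, and $r_\alpha$ fixes $\OO_v$.
If $\ell_\alpha(v)=1$, then $a^+$ and $a^-$ cut the circle into two arcs.
The arc through $\infty$ gives $\OO_v$.
On the other arc exactly one of $z-a^+$ and $z-a^-$ is negative, so by \eqref{eq:line} the sign vector of $g_\alpha(z)x$ is $v+\rho_\alpha^+$ or $v+\rho_\alpha^-$ modulo $2$.
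By \eqref{eq:sum} these two vectors are congruent modulo $V_0$.
Hence this arc gives $\OO_{v+\rho_\alpha}$.
\end{proof}

\begin{proposition}\label{prop:chain}
Every $G(\RR)$-orbit in $X(\RR)$ contains an open $B(\RR)$-orbit.
Two orbits in $\Bopen$ lie in the same $G(\RR)$-orbit if and only if some product of the operators $r_\alpha$, $\alpha\in S^\sharp$, takes one to the other.
\end{proposition}

\begin{proof}
The first claim holds because the $G(\RR)$-orbits are open and $\Omax(\RR)$ is dense in $X(\RR)$.
The ``if'' part of the second is clear.

Conversely, let $\OO\neq\OO'$ lie in one $G(\RR)$-orbit, and take $x\in\OO$.
By the Bruhat decomposition, $p_k\cdots p_1x\in\OO'$ for some $\alpha_i\in S$ and $p_i\in P_{\alpha_i}(\RR)$.
Put $x_i=p_i\cdots p_1x$.
The conditions $x_1,\dots,x_k\in\Omax$ define a Zariski open subset of $P_{\alpha_1}\times\dots\times P_{\alpha_k}$ which contains the identity.
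They therefore hold after a small real perturbation of the $p_i$, and $x_k$ stays in the open set $\OO'$.
Now any two consecutive points of $x,x_1,\dots,x_k$ lie in open orbits which are equal or are interchanged by some $r_\alpha$.
\end{proof}

\section{The very little Weyl group}\label{sec:braid}

\subsection{Spherical roots}

Let $\Sigma_X\subset\Xi$ be the set of spherical roots of $X$, taken to be primitive in $\Xi$, and let $W_X\subseteq W$ be the little Weyl group.
The \emph{very little Weyl group} $\vlW_X$ is generated by those $s_\alpha$, $\alpha\in S$, which lie in $W_X$.
We need two standard facts, and only to translate the statement of the theorem into the language of Section~\ref{sec:notation}.

First, a simple root $\alpha$ is of type (T) if and only if $\alpha\in\Sigma_X$, and of type (N) if and only if $2\alpha\in\Sigma_X$; see \cite{Lu} or \cite[Prop.~2.3, Cor.~5.3]{Kn14}.
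Thus $S^\sharp=S\cap(\Sigma_X\cup\frac12\Sigma_X)$.

Second, $s_\alpha\in W_X$ if and only if $\alpha\in S^\sharp$, by Knop's description of $W_X$ in terms of the stabilizer of $\Omax$ \cite[6.2]{Kn95}.
Thus $\vlW_X$ is the Coxeter group with generators $s_\alpha$, $\alpha\in S^\sharp$, and relations $s_\alpha^2=(s_\alpha s_\beta)^{m_{\alpha\beta}}=1$.
Here $m_{\alpha\beta}=2,3,4,6$ when the two Cartan integers of the pair $\alpha\ne\beta$ are, up to order,
\begin{equation}\label{eq:cartan}
(0,0),\quad(-1,-1),\quad(-1,-2),\quad(-1,-3),
\end{equation}
respectively.

\subsection{The Coxeter relations}

The first assertion below and the corollary are the main theorem of \cite{CT} and its corollary.

\begin{theorem}\label{thm:main}
If $\Sigma_X$ contains no pair of adjacent simple roots of the same length, then $s_\alpha\mapsto r_\alpha$ $(\alpha\in S^\sharp)$ defines an action of $\vlW_X$ on $\Bopen$.

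For arbitrary $X$, it defines an action if and only if $e_\alpha\rho_\alpha+e_\beta\rho_\beta\in V_0$ for every such pair $\alpha,\beta\in\Sigma_X$.
\end{theorem}

\begin{corollary}\label{cor:orbits}
Under either condition of Theorem~\ref{thm:main}, the map $\OO\mapsto G(\RR)\OO$ induces a bijection from the set of $\vlW_X$-orbits in $\Bopen$ to the set of $G(\RR)$-orbits in $X(\RR)$.
\end{corollary}

\begin{proof}
Combine the theorem with Proposition~\ref{prop:chain}.
\end{proof}

For $\alpha,\beta\in S^\sharp$ put $c_{\alpha\beta}=\rho_\beta(2\alpha)\in\FF_2$, so that $\ell_\alpha(v+\rho_\beta)=\ell_\alpha(v)+c_{\alpha\beta}$.

\begin{lemma}\label{lem:parity}
Let $\alpha,\beta\in S^\sharp$.
\begin{enumerate}
\item[(a)] If $\alpha$ is of type \textup{(T)}, then $c_{\alpha\beta}=0$.
\item[(b)] If $\beta$ is of type \textup{(N)}, then $c_{\alpha\beta}\equiv\langle\alpha,\beta^\vee\rangle\pmod 2$.
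\item[(c)] If $\alpha$ and $\beta$ are orthogonal, then $c_{\alpha\beta}=0$.
\end{enumerate}
In particular, $c_{\alpha\alpha}=0$.
\end{lemma}

\begin{proof}
In (a) we have $\alpha\in\Xi$, so $\rho^+_\beta(2\alpha)$ is even.
In (b) we have $\rho_\beta^+=\rho_\beta^-$, so $\rho_\beta^+(2\alpha)=\langle\alpha,\beta^\vee\rangle$ by \eqref{eq:sum}.

In (c) we may assume that $\alpha$ is of type (N); put $D=D_\alpha^\pm$.
By \eqref{eq:sum}, $f_{2\alpha}$ has order $2$ along $D$, and $\rho_\beta^+(2\alpha)=-\rho_\beta^-(2\alpha)$.
So we are done if $D$ is one of $D_\beta^\pm$.
Otherwise the divisor $\overline D$ is an irreducible component of $X\setminus P_\beta\Omax$, and hence is $P_\beta$-stable.
Since $G_\beta$ commutes with $G_\alpha$, the set $\{z\mid g_\alpha(z)x\in\overline D\}$ does not change when $x$ is moved by $G_\beta$.
For $x\in\Omax$ this set is the pair which defines $\delta_\alpha(x)$.
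So $\delta_\alpha$, and with it $f_{2\alpha}$, is constant on $G_\beta x_0\cap\Omax$.
Now \eqref{eq:line}, applied to the root $\beta$, gives $\rho_\beta^+(2\alpha)=0$.
\end{proof}

\begin{lemma}\label{lem:square}
We have $(\tau_\alpha\tau_\beta)^d=1$, where $d=2$, $4$ or $3$ according as none, one or both of $c_{\alpha\beta}$, $c_{\beta\alpha}$ are nonzero.
\end{lemma}

\begin{proof}
Fix $v\in V$.
The map $(p,q)\mapsto v+p\rho_\alpha+q\rho_\beta$ intertwines the permutations
$$
(p,q)\mapsto\bigl(p+\ell_\alpha(v)+c_{\alpha\beta}\,q,\ q\bigr),\qquad
(p,q)\mapsto\bigl(p,\ q+\ell_\beta(v)+c_{\beta\alpha}\,p\bigr)
$$
of the square $\FF_2^2$ with $\tau_\alpha$ and $\tau_\beta$.
The first permutation is a translation if $c_{\alpha\beta}=0$, and the transposition of the ends of one horizontal side if $c_{\alpha\beta}=1$.
The same holds for the second, with $c_{\beta\alpha}$ and a vertical side.

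A product of two translations has order at most $2$.
A product of a translation and a transposition is an odd permutation of four points, so it has order $2$ or $4$.
A horizontal and a vertical side share exactly one vertex, so the product of the two transpositions is a $3$-cycle.
In each case $(\tau_\alpha\tau_\beta)^d$ fixes $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha\ne\beta$ lie in $S^\sharp$, and put $m=m_{\alpha\beta}$.
By Proposition~\ref{prop:affine}, $(r_\alpha r_\beta)^d=1$ with $d$ as in Lemma~\ref{lem:square}.
So the relation $(r_\alpha r_\beta)^m=1$ holds whenever $d$ divides $m$.
We find $d$ from Lemma~\ref{lem:parity}.

If both roots are of type (N), then (b) and \eqref{eq:cartan} give $d=2,3,4,3$ for $m=2,3,4,6$, respectively.

If $\alpha$ is of type (T) and $\beta$ is of type (N), then $c_{\alpha\beta}=0$ by (a), so $d$ is $2$ or $4$.
By (b), $\langle\alpha,\beta^\vee\rangle$ is even, so $m$ is $2$ or $4$ as well.
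If $m=2$, then $d=2$ by (c).

If both roots are of type (T), then $d=2$ by (a).

Thus $d$ divides $m$ unless both roots are of type (T) and $m=3$, that is, unless $\alpha,\beta\in\Sigma_X$ are adjacent and of the same length.
This proves the first assertion.
In the remaining case $\alpha,\beta\in\Xi$, so $\ell_\alpha=e_\alpha$ and $\ell_\beta=e_\beta$ are constant.
Then $(r_\alpha r_\beta)^3$ is the translation of $V/V_0$ by $e_\alpha\rho_\alpha+e_\beta\rho_\beta$, which proves the second assertion.
\end{proof}

\begin{remark}
The condition in the second assertion can fail.
In the example of \cite[\S7.5]{CT} all simple roots are of type (T), and the $r_\alpha$ are translations by linearly independent vectors of $V/V_0$.
\end{remark}

\section{Weyl group action: orbits of any rank}\label{sec:all}

Let $\B$ be the finite set of all $B(\RR)$-orbits in $X(\RR)$.
For $x\in X(\RR)$ and $\alpha\in S$, the $B(\RR)$-orbits in $P_\alpha(\RR)x$ correspond to the orbits of $K=P_\alpha(\RR)_x$ on the circle $\PP^1(\RR)$.
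Call a $B(\RR)$-orbit a \emph{cell} (for $\alpha$) if it corresponds to a single point or to a single open arc.
Any other orbit corresponds to two points, two arcs, or the whole circle.

The set $P_\alpha(\RR)x$ contains $0$, $2$ or $4$ cells.
In the terminology of \cite[\S3.3]{CT}, there are none in types (P), (T0), (N0), (N1), two in types (U), (T1), (N2), and four in type (T2).
The operator $r_\alpha$ on $\B$ defined there fixes the orbits which are not cells.
If there are two cells, it interchanges them.
In type (T2) it interchanges the two points and also the two arcs.

\begin{theorem}\label{thm:all}
Let $\mathfrak C\subseteq\B$ be stable under all $r_\alpha$, $\alpha\in S$.
Suppose that type \textup{(T2)} does not occur for orbits in $\mathfrak C$, or that $X$ is a symmetric space.
Then $s_\alpha\mapsto r_\alpha$ defines an action of $W$ on $\mathfrak C$.
\end{theorem}

For the set of orbits of maximal rank, this is the action found in \cite[\S6.5]{CT}.
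There it is deduced from the equivariance of a partition of the polarized cotangent bundle, a statement which we neither use nor reprove.
In the first case we adapt Knop's Hecke algebra argument \cite{Kn95}, which is also used over $\RR$ in \cite{KZ}.
In the second case we recognize the classical action of $W$ on the Borel orbits of a symmetric space \cite{RS,HW}.

\begin{proof}
\emph{No type \textup{(T2)}.}
Define the integral of a semialgebraic $\FF_2$-valued function as the Euler characteristic, modulo $2$, of the set where it is nonzero.
Points and open arcs count $1$, and a circle counts $0$.
This integral is additive, is invariant under semialgebraic bijections, and satisfies Fubini's theorem \cite[Ch.~4, \S2]{vdD}.
On the space $M$ of $B(\RR)$-invariant functions $X(\RR)\to\FF_2$ put
$$
(I_\alpha\phi)(x)=\int_{z\in\RR}\phi\bigl(g_\alpha(z)x\bigr).
$$
If $w=s_{\alpha_k}\cdots s_{\alpha_1}$ is reduced, then the products $g_{\alpha_k}(z_k)\cdots g_{\alpha_1}(z_1)$, $z_i\in\RR$, parametrize $B(\RR)\backslash B(\RR)wB(\RR)$ bijectively.
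So $I_{\alpha_1}\cdots I_{\alpha_k}$ depends only on $w$, and the $I_\alpha$ satisfy the braid relations.

Let $[\OO]\in M$ be the characteristic function of $\OO\in\B$.
Integrate over the whole circle and subtract the value at $\infty$.
We find that $I_\alpha[\OO]=[\OO]$ if $\OO$ is not a cell.
If $\OO$ is a cell, then $I_\alpha[\OO]$ is the sum of the $[\OO']$ over all other orbits $\OO'$ in $P_\alpha(\RR)\OO$.

Let $h(\OO)$ be the number of connected components of the stabilizer in $B(\RR)$ of a point of $\OO$.
This stabilizer is conjugate to the stabilizer in $K$ of a point of the corresponding $K$-orbit $C$.
If $C$ is not the whole circle, its components are contractible, and therefore $h(\OO)=|\pi_0(K)|/|\pi_0(C)|$.
So the cells in a $P_\alpha(\RR)$-orbit all have the same value of $h$, and any other orbit that accompanies them has half this value.

Filter $M$ by the spans of the $[\OO]$ with $h(\OO)\le j$.
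The $I_\alpha$ preserve this filtration.
On the associated graded space, $I_\alpha[\OO]=[r_\alpha\OO]$ for all $\OO\in\mathfrak C$.
Hence the involutions $r_\alpha$ of $\mathfrak C$ satisfy the braid relations.

\smallskip
\emph{Symmetric spaces.}
For $x\in X(\RR)$ let $\theta_x$ be the involution of the adjoint group whose fixed Lie algebra is $\g_x\cap[\g,\g]$.
It is unique, hence defined over $\RR$, and it depends equivariantly on $x$.
By \cite[Lemma~2.4]{HW}, the image of $B$ in the adjoint group contains a $\theta_x$-stable split maximal torus, unique up to conjugation by $U(\RR)_x$.
So each orbit in $\B$ meets the set $Y=\{x\in X(\RR)\mid\theta_x\text{ preserves the image of }T\}$ in exactly one $T(\RR)$-orbit.
Since $N_G(T)(\RR)$ preserves $Y$, we get an action of $W$ on $\B$.

For $x\in Y$, the reflection $s_\alpha$ sends the orbit of $x$ to that of $g_\alpha(0)x$.
These orbits correspond to the points $\infty$ and $0$ of the circle.
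To compare with $r_\alpha$, let $\mathfrak q$ be the image of the Lie algebra of $(P_\alpha)_x$ in $\sgl_2$.

If $\theta_x\alpha\ne\pm\alpha$, then one of $\theta_x(\pm\alpha)$ is a root of the unipotent radical of $P_\alpha$.
Considering $\xi+\theta_x\xi$ for $\xi\in\g_{\pm\alpha}$, we see that $\mathfrak q$ contains $\g_\alpha$ or $\g_{-\alpha}$.
So either the circle is one $K$-orbit, or it consists of two cells, one of which is $\{0\}$ or $\{\infty\}$.

If $\theta_x\alpha=\pm\alpha$, then $\mathfrak q=\sgl_2^{\theta_x}$, and $\theta_x$ acts on $\PP^1$ by $z\mapsto z$, by $z\mapsto-z$, or by $z\mapsto c/z$ with $c\in\RR^\times$.
In the last two cases $\mathfrak q$ is the Lie algebra of the torus fixing $0,\infty$ or $\pm\sqrt c$, respectively.
So either the circle is one $K$-orbit, or $0$ and $\infty$ are the two fixed points of $K^\circ$, or they lie on its two different open arcs.

In every case $r_\alpha$ sends the orbit of $\infty$ to the orbit of $0$, as $s_\alpha$ does.
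\end{proof}

\section{Example: quadratic forms}\label{sec:example}

Let $X$ be the space of nondegenerate quadratic forms in $n$ variables, with $G=GL_n$, $B$ upper triangular, and $x_0$ the sum of squares.
Let $\eps_1,\dots,\eps_n$ be the diagonal characters and $\Delta_1,\dots,\Delta_n$ the leading principal minors, with $\Delta_0=1$.
The lattice $\Xi$ has basis $2\eps_1,\dots,2\eps_n$, and $f_{2\eps_i}=\Delta_i/\Delta_{i-1}$ is the $i$-th coefficient obtained by completing squares.
So $V=\FF_2^n$, with coordinates $v_i=v(2\eps_i)$, and $V_0=0$.

For $\alpha=\eps_i-\eps_{i+1}$ we have $\Delta_i(g_\alpha(z)x_0)=z^2+1$, whence $\delta_\alpha(x_0)=-4$ and $e_\alpha=0$.
Since $\alpha\notin\Xi$, this root is of type (N), and $\rho_\alpha^\pm=\frac12\alpha^\vee$.
Therefore $\tau_\alpha$ adds $v_i+v_{i+1}$ to both $v_i$ and $v_{i+1}$, that is, it interchanges these two coordinates.
The group $\vlW_X=S_n$ thus acts by permuting the signs, and Corollary~\ref{cor:orbits} is Sylvester's law.

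\end{document}
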